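\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Merging of crests in Camassa-Holm multi-solitons]
{Sharp thresholds for the merging of crests in multi-soliton solutions of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A dressing factor with $N$ poles is used to decide when the crests of a smooth Camassa-Holm multi-soliton can merge. For every $k$ we find the sharp condition on the largest and smallest amplitudes under which the slope can vanish to order $2k$. The condition is explicit, does not depend on $N$, and is attained by $k+1$ solitons. It leads to a classification of two-soliton collisions and to a sharp criterion for $N$ solitons to keep $N$ crests.
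\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the shape of the smooth multi-soliton solutions of the Camassa-Holm equation
\begin{equation}\label{CH}
q_t+2u_xq+uq_x=0,\qquad q=u-u_{xx},\tag{CH}
\end{equation}
an integrable model of shallow water waves \cite{CH}, with $u\to u_0>0$ as $|x|\to\infty$. By scaling we take $u_0=1$. A soliton of amplitude $A$ above the background then has speed $A+3$.

Ivanov, Lyons and Orr adapted the dressing method \cite{ZS} to \eqref{CH}. They obtained the one- and two-soliton solutions \cite{ILO1}, and later the cuspons \cite{ILO2}. Formulas for $N$ solitons are known from other methods \cite{Mat,Par,CGI,RS}, together with their phase shifts, and their asymptotic stability is studied in \cite{CLLW}.

Less is known about the profile during a collision. The closest result is that of Lax \cite{Lax}, who showed that two Korteweg-de Vries (KdV) solitons collide in one of three ways, separated by the amplitude ratios $(3+\sqrt5)/2$ and $3$. Collisions of many KdV solitons are studied numerically in \cite{TS}, and those of peakons are described in \cite{Par2}. We know of no published analogue of Lax's theorem for the smooth solitons of \eqref{CH}, and of no thresholds for the simultaneous merging of several crests in either equation.

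A \emph{crest} is a local maximum of $u(\cdot,t)$ and a \emph{trough} is a local minimum. The \emph{multiplicity} of a critical point is its order as a zero of $u_x(\cdot,t)$, and the point is \emph{degenerate} if the multiplicity exceeds one. When $k$ crests disappear at one point, or $k+1$ crests coalesce, the multiplicity there is at least $2k$.

For $k\ge1$ and $\rho>1$, let $\psi_-<\psi_+$ be the points of $(0,\pi/2)$ at which
\begin{equation}\label{Theta}
\Theta=4\psi+(2k-1)\arctan(\rho^{-1}\tan\psi)
\end{equation}
equals $\pi/2$ and $(k+\frac12)\pi$. As $\rho$ varies, the formulas
\begin{equation}\label{gamma}
A=2(\rho^2-1)\cos^2\psi_-,\qquad \gamma_k(A)=2(\rho^2-1)\cos^2\psi_+
\end{equation}
define an increasing function $\gamma_k$ on $(0,\infty)$, see Section \ref{s34}. We write $A_1>\dots>A_N$ for the amplitudes of an $N$-soliton. Our main result is the following.

\begin{theorem}\label{T1}
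Let $k\ge1$. If an $N$-soliton has, at some time, a critical point of multiplicity at least $2k$, then
\[N\ge k+1\qquad\text{and}\qquad A_N\le\gamma_k(A_1).\]
Conversely, for every $A>0$ there is a $(k+1)$-soliton with $A_1=A$ and $A_{k+1}=\gamma_k(A)$ which has such a point.
\end{theorem}

The thresholds satisfy
\begin{equation}\label{limits}
\begin{gathered}
\lim_{A\to0}\frac{A}{\gamma_k(A)}=\frac1{4\sin^2\frac{\pi}{4k+6}},\qquad
\lim_{A\to\infty}\frac{A}{\gamma_1(A)}=3+2\sqrt2,\\
\lim_{A\to\infty}\gamma_k(A)=2\tan^2\frac{\pi}{2k-1}\qquad(k\ge2).
\end{gathered}
\end{equation}
For $k=1$ the first limit is Lax's number $(3+\sqrt5)/2$. The last limit shows that the slowest soliton alone restricts the singularities of the profile. For example, if all speeds are at least $9u_0$, then three crests never coalesce, whatever the number and size of the solitons.

\begin{theorem}\label{T2}
A two-soliton never has more than two crests. As $t$ increases, the number of crests
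\begin{enumerate}
\item[(a)] is always $2$, if $A_2>\gamma_1(A_1)$;
\item[(b)] runs through $2,1,2,1,2$, if $A_2<\gamma_1(A_1)$ and $A_1<A_2(A_2+3)$;
\item[(c)] runs through $2,1,2$, if $A_1>A_2(A_2+3)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Fix $N\ge2$ amplitudes. If $A_N>\gamma_1(A_1)$, then for all phases and all times there are exactly $N$ crests, and no critical point is degenerate. If $A_N<\gamma_1(A_1)$, then for suitable phases there are only $N-1$ crests at $t=0$.
\end{theorem}

The soliton formula of Section \ref{s2} is Matsuno's \cite{Mat}, and its Cauchy matrix goes back to \cite{KM}. We verify it in a form adapted to our problem. Describing a reflectionless potential near a point by a positive measure is an idea of Marchenko \cite{Mar,HMR}, and the continued fraction technique is classical \cite{Akh}.

\section{The Spectral Problem and the Dressing Factor}\label{s2}
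\subsection{The dressing factor with $N$ poles}
The spectral problem of \eqref{CH} is $\phi_{xx}=(\frac14+\lambda^2q)\phi$. We put $\lambda^2=(z^2-1)/4$, so that the bare problem $q=1$ has the solution $e^{-zx/2}$. Fix $1>U_1>\dots>U_N>0$ and real phases $y_j$, and set
\begin{gather*}
s_j=\frac{2}{1-U_j^2}=A_j+2,\qquad E_j=e^{-U_j(y-s_jt-y_j)},\\
f_j=\sqrt{2U_jE_j},\qquad K_{ij}=\frac{f_if_j}{U_i+U_j}.
\end{gather*}
The matrix $K$ is positive definite. With $U=\diag(U_j)$, the scalar dressing factor is
\begin{equation}\label{chi}
\chi(z)=\frac{\det\big(I+(z-U)(z+U)^{-1}K\big)}{\det(I+K)}.
\end{equation}
It has simple poles at $z=-U_j$. By Cauchy's determinant its numerator is
\begin{equation}\label{tau}
\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}\frac{z-U_j}{z+U_j}E_j
\prod_{\substack{i,j\in J\\ i<j}}\Big(\frac{U_i-U_j}{U_i+U_j}\Big)^2 .
\end{equation}
The $N$-soliton is given in parametric form by
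\begin{equation}\label{X}
x=X(y,t)=y+t+\ln\frac{\chi(-1)}{\chi(1)},\qquad u(X,t)=X_t .
\end{equation}
For $N=1,2$ these are the solutions of \cite{ILO1}, with $U_j^2=1-4\omega_j^2$, except that the phases printed there contain the speed $s_j+1$. That is the speed with respect to $x$; the speed with respect to $y$ is $s_j$, as in \cite{Mat}.

\subsection{The zeros of the dressing factor}
Define
\[S=(K-I)(K+I)^{-1},\qquad T=U^{1/2}SU^{1/2},\qquad v=U^{1/2}(I+K)^{-1}f .\]
The matrix $T$ is symmetric, $-U<T<U$, and $\chi(z)=\det(z-T)/\det(z+U)$. Let $\xi_j\in(-U_1,U_1)$ be its eigenvalues, and let $w_j$ be the squared components of $v$ in an orthonormal eigenbasis. Put
\begin{gather*}
\rho=\chi(1)\chi(-1)=\frac{\det(I-T^2)}{\det(I-U^2)},\qquad \sigma_j=\frac{2\rho w_j}{1-\xi_j^2},\\
H(z)=\sum_j\frac{\sigma_j}{z-\xi_j},\qquad M(z)=-z+(1-z^2)H(z).
\end{gather*}

\begin{proposition}\label{P1}
The $\xi_j$ are distinct, the $\sigma_j$ are positive, and \eqref{X} defines a global smooth solution of \eqref{CH}. Moreover,
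\begin{gather}
q=\rho^2,\quad \rho=1+\sum_j\sigma_j,\quad
u=1+\sum_j\frac{2\sigma_j}{1-\xi_j^2},\quad
u_x=\sum_j\frac{2\sigma_j\xi_j}{1-\xi_j^2},\label{trace}\\
2M_x+M^2=1-\rho^2(1-z^2),\label{ric}\\
M(-z)-M(z)=2\rho z\big(1-2v^T(z^2-T^2)^{-1}v\big).\label{wr}
\end{gather}
\end{proposition}

\begin{proof}
Let $s=\diag(s_j)$. We have $UK+KU=ff^T=-2K_y$ and $2K_t=sUK+KsU$. For every matrix $D$,
\begin{equation}\label{cay}
D-SDS=2(I+K)^{-1}(DK+KD)(I+K)^{-1}.
\end{equation}
Since $dS=2(I+K)^{-1}dK\,(I+K)^{-1}$, the choices $D=U$ and $D=sU$ give
\begin{equation}\label{T}
U^2-T^2=2vv^T,\qquad T_y=-vv^T,\qquad 2T_t=sU^2-TsT .
\end{equation}
Differentiating the first identity gives $v_y=Tv/2$. If $Te=\xi e$ and $v^Te=0$, then $Ue=|\xi|e$, and $-U<T<U$ forces $e=0$. Hence the $\xi_j$ are simple and $w_j>0$.

Let $Z=(I-T^2)^{-1}$. From $I-U^2=Z^{-1}-2vv^T$ we obtain
\begin{equation}\label{s}
\rho^{-1}=1-2v^TZv,\qquad s=2Z+4\rho Zvv^TZ .
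\end{equation}
The first relation says that $\rho=1+\sum\sigma_j$. The second, with \eqref{T} and $sU^2=s-2I$, gives
\[\xi_{j,y}=-w_j,\qquad \xi_{j,t}=\sigma_j .\]
Up to a constant, $X=y+t+\sum\ln\frac{1+\xi_j}{1-\xi_j}$. Thus $X-y$ is bounded in $y$ and $X_y=1/\rho$, so $X(\cdot,t)$ is a diffeomorphism of the line. The formulas for $u=X_t$ and $u_x=-\rho_t/\rho$ follow.

Let $m=\chi_y/\chi-z/2=v^T(z-T)^{-1}v-z/2$. The equations for $T_y$ and $v_y$ give $m_y+m^2=z^2/4-|v|^2$. Since $\rho_y=\sum\sigma_j\xi_j$, partial fractions give $M=2\rho m-\rho_y$, which implies \eqref{wr}. As $\partial_x=\rho\partial_y$, we find that $2M_x+M^2-\rho^2z^2$ does not depend on $z$. Evaluation at $z=1$, where $M=-1$, proves \eqref{ric}.

Finally, $-M_z(1)=1+2H(1)=u+u_x$. Differentiating \eqref{ric} in $z$ at $z=1$ therefore gives $u-u_{xx}=\rho^2$. Hence $q(X,t)X_y^2=1$, and the $t$-derivative of this identity is \eqref{CH}.
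\end{proof}

Equation \eqref{ric} says that the dressed function $\phi=\rho^{-1/2}\chi e^{-zy/2}$ solves the spectral problem, with $M=2\phi_x/\phi$.

\begin{proposition}\label{P2}
Any distinct $\xi_1,\dots,\xi_N\in(-1,1)$ and positive $\sigma_1,\dots,\sigma_N$ arise from exactly one set of values $(U_j,E_j)$, which depends smoothly on them.
\end{proposition}

\begin{proof}
The data determine $\rho$ and the $w_j$. Put $T=\diag(\xi_j)$, $v=(\sqrt{w_j})$ and $U=(T^2+2vv^T)^{1/2}$. Then $U<I$, because $2v^TZv=1-1/\rho<1$, and $U\ge|T|$.

If $Ue=\pm Te$, then $v^Te=0$, so $U^2e=T^2e$ and $U(Te)=\pm T(Te)$. The kernel of $U\mp T$ is thus $T$-invariant and orthogonal to $v$, and so it is trivial. Hence $-U<T<U$, and $S=U^{-1/2}TU^{-1/2}$ defines a positive definite matrix $K=(I+S)(I-S)^{-1}$.

By \eqref{cay}, $UK+KU=ff^T$ with $f=(I+K)U^{-1/2}v$. In an eigenbasis of $U$ this reads $K_{ij}=f_if_j/(U_i+U_j)$. Since $K$ is invertible, the $U_j$ are distinct and the $f_j$ are nonzero. We choose the signs of the basis vectors so that $f_j>0$, and put $E_j=K_{jj}$. Every step is forced and smooth.
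\end{proof}

\section{Degenerate Critical Points}
\subsection{A continued fraction}
Fix a point $(x_0,t_0)$, let $\rho>1$ denote the value there, and put
\[\kappa=\sqrt{1-\rho^{-2}},\qquad P=\sqrt{z^2-\kappa^2}\sim z,\qquad p_0=-M/\rho .\]

We call $\sum\nu_i/(z-\zeta_i)$, with $\nu_i>0$ and distinct $\zeta_i\in(-1,1)$, a \emph{Stieltjes sum} of mass $\sum\nu_i$. Let $\mathcal N$ be the class of functions $z-\beta-g$, where $\beta$ is real and $g$ is a Stieltjes sum, possibly empty. The reciprocal of a Stieltjes sum of mass one lies in $\mathcal N$. It has one pole fewer, and the two sets of poles interlace.

Define
\[e_1=e_2=z/\rho,\qquad e_j=z\quad(j\ge3),\qquad \delta_j=e_j^2-P^2 .\]
Thus $\delta_1=\delta_2=\kappa^2(1-z^2)$, and $\delta_j=\kappa^2$ for $j\ge3$. We determine $p_1,p_2,\dots$ from
\begin{equation}\label{cf}
(e_j-p_{j-1})(e_j+p_j)=\delta_j,
\end{equation}
which implies
\begin{equation}\label{order}
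p_j-P=\frac{e_j+P}{e_j-p_{j-1}}\,(p_{j-1}-P).
\end{equation}

\begin{lemma}\label{L1}
\textup{(i)} Suppose that $x_0$ has multiplicity at least $2k$. For $1\le j\le k+1$, the function $1/(e_j+p_j)$ is a Stieltjes sum with the same poles as $p_{j-1}$, and $p_j\in\mathcal N$ has $N-j$ poles, all in $(-U_1,U_1)$. In particular $N\ge k+1$.

\textup{(ii)} For every $\rho>1$ there is a $(k+1)$-soliton with a critical point of multiplicity at least $2k$ at which $q=\rho^2$ and $p_{k+1}=z-\kappa$.
\end{lemma}

\begin{proof}
We first show that the multiplicity is at least $2k$ if and only if
\begin{equation}\label{flat}
p_1(\pm1)=\pm1/\rho\qquad\text{and}\qquad p_0-P=O(z^{2-2k})\ \text{ as }z\to\infty .
\end{equation}
By \eqref{trace}, $u_x=u_{xx}=0$ is equivalent to $H(\pm1)=\pm(\rho^2-1)/2$. Since $e_1+p_1=\rho\kappa^2/H$, this is the first condition.

Given this, we need the first $2k-2$ derivatives of $\rho(x)$ to vanish at $x_0$. Write $\rho_0=\rho(x_0)$, keep $P$ fixed, and expand $Y=M+\rho_0P=\sum_{j\ge-1}Y_jz^{-j}$. Then $Y_{-1}=\rho_0-\rho(x)$, and \eqref{ric} gives
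\[2Y_x+(M-\rho_0P)Y=(\rho(x)^2-\rho_0^2)(z^2-1).\]
So $(\rho(x)+\rho_0)Y_j$ equals $2\partial_xY_{j-1}$ plus a combination of $Y_{-1},\dots,Y_{j-1}$ with smooth coefficients. By induction, $Y_j$ is a nonzero multiple of $\partial_x^{j+1}Y_{-1}$ plus a combination of its lower derivatives. This yields the second condition.

(i) Let $j\in\{1,2\}$, and suppose that $p_{j-1}\in\mathcal N$ takes the values $\pm1/\rho$ at $\pm1$. This holds for $j=1$ by construction, and for $j=2$ by the first step and \eqref{flat}. Then
\[H_j=\frac{z-\rho p_{j-1}}{1-z^2}\]
is a Stieltjes sum of mass $\rho-1$, and $e_j+p_j=\rho\kappa^2/H_j$. As $\rho\kappa^2/(\rho-1)=1+1/\rho$, we get $p_j\in\mathcal N$. By \eqref{order}, these two steps do not change the order of $p_j-P$ at infinity.

Let $j\ge3$, and suppose that $p_{j-1}\in\mathcal N$ and $p_{j-1}-P=O(z^{-2})$. Then $z-p_{j-1}$ is a Stieltjes sum of mass $\kappa^2/2$, so $p_j\in\mathcal N$. By \eqref{order}, the step multiplies $p_{j-1}-P$ by a factor of exact order $z^2$. Thus \eqref{flat} allows $k-1$ such steps. Each step removes one pole, and the poles interlace.

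(ii) Solve \eqref{cf} backwards from $p_{k+1}=z-\kappa$. If $p_j\in\mathcal N$ and $p_j(-1)<0<p_j(1)$, then all zeros of $e_j+p_j$ lie in $(-1,1)$. So $1/(e_j+p_j)$ is a Stieltjes sum, and $p_{j-1}$ has the same two properties. We arrive at $p_0=(z-(1-z^2)H)/\rho$, where $H=\rho\kappa^2/(e_1+p_1)$ has $k+1$ poles and mass $\rho-1$. Proposition \ref{P2} provides the soliton, and \eqref{flat} follows from $\delta_2(\pm1)=0$ and \eqref{order}.
\end{proof}

\subsection{Counting the eigenvalues}
Assume from now on that the multiplicity is at least $2k$. Write
\[p_{k+1}=z-2h,\qquad h(z)=\beta+\sum_{i=1}^{N-k-1}\frac{\nu_i}{z-\zeta_i},\]
and put $\tilde h(z)=-h(-z)$ and $\tilde p_j(z)=-p_j(-z)$. For $0<z<1$, let $\mathcal J(z)$ be the symmetric tridiagonal matrix of size $2k+3$ with diagonal
\[\tilde p_{k+1}+e_{k+1},\ e_{k+1}+e_k,\ \dots,\ e_2+e_1,\ 2e_1,\ e_1+e_2,\ \dots,\ e_{k+1}+p_{k+1}\]
and off-diagonal $\sqrt{\delta_{k+1}},\dots,\sqrt{\delta_1},\sqrt{\delta_1},\dots,\sqrt{\delta_{k+1}}$. Let $\mathcal C$ be its central block of size $2k+1$, and $\mathcal S$ the $2\times2$ Schur complement of $\mathcal C$. We write $n_-$ for the number of negative eigenvalues. For $z$ outside a finite set, we claim that
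\begin{equation}\label{count}
\#\{j:U_j>z\}=n_-(\mathcal C)+n_-(\mathcal S)+\#\{i:|\zeta_i|>z\}.
\end{equation}

Indeed, by \eqref{cf}, elimination in $\mathcal J$ from both ends gives the pivots $e_j+p_j$ and $e_j+\tilde p_j$, and finally $p_0+\tilde p_0$. By interlacing, $p_{j-1}$ has one more pole in $(z,1)$ than $p_j$ if $e_j+p_j<0$, and equally many otherwise. The same holds for $\tilde p_j$. Hence the right side of \eqref{count} is $n_-(z^2-T^2)$, increased by one if $p_0+\tilde p_0<0$. By \eqref{wr} and the inertia formula for a rank-one perturbation, this equals $n_-(z^2-T^2-2vv^T)=n_-(z^2-U^2)$.

The diagonal of $\mathcal C$ is positive, and $k+1$ of its indices are pairwise nonadjacent. Therefore
\begin{equation}\label{nC}
n_-(\mathcal C)\le k .
\end{equation}

To compute $\mathcal S$, let $0<z<\kappa$ and put
\[z=\kappa\cos\theta,\qquad \tan\psi=\rho\tan\theta,\qquad \mu=\kappa\sin\theta,\qquad \Theta=4\psi+(2k-1)\theta,\]
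in agreement with \eqref{Theta}. Then $e_j=\mu\cot\alpha_j$ and $\delta_j=\mu^2/\sin^2\alpha_j$, where $\alpha_1=\alpha_2=\psi$ and $\alpha_j=\theta$ for $j\ge3$. List the angles in the order $\alpha_{k+1},\dots,\alpha_1,\alpha_1,\dots,\alpha_{k+1}$. Let $\Sigma_l$ be the sum of the first $l$ of them, so that $\Sigma_{2k+2}=\Theta-\theta$. By the addition formula for the cotangent, the $l$-th pivot of $\mathcal C$, counted from one end, is
\[\frac{\mu\sin\Sigma_{l+1}}{\sin\Sigma_l\,\sin(\Sigma_{l+1}-\Sigma_l)} .\]
Thus $\mathcal C>0$ exactly when $\Theta-\theta<\pi$. The diagonal entries of $\mathcal S$ are $2(d-\tilde h)$ and $2(d-h)$, where $2d=z+\mu\cot(\Theta-\theta)$. The square of its off-diagonal entry is $\prod_j\delta_j^2/(\det\mathcal C)^2=\mu^2/\sin^2(\Theta-\theta)$.

The function $d$ is rational in $z$ and $\rho$. With $G=zd$ we obtain, for all $z$,
\begin{equation}\label{det}
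\tfrac14\det\mathcal S=G-\tfrac14\kappa^2-2G\eta+z^2\eta^2-\beta_z^2,
\end{equation}
where $h=\beta_z+z\eta$, $\tilde h=-\beta_z+z\eta$ and
\[\eta=\sum_i\frac{\nu_i}{z^2-\zeta_i^2},\qquad \beta_z=\beta+\sum_i\frac{\nu_i\zeta_i}{z^2-\zeta_i^2}.\]
We also record that
\begin{equation}\label{GF}
G=\frac{\kappa^2}4\Big(1+\frac{\sin(\Theta+\theta)}{\sin(\Theta-\theta)}\Big),\qquad
F:=1-\frac{\kappa^2}{2G}=\tan\theta\cot\Theta .
\end{equation}

\subsection{An inequality at fixed height}
The next lemma removes all dependence on $h$, and hence on $N$.

\begin{lemma}\label{L2}
Let $b=U_1$. Then $\mathcal C(b)>0$ and $G(b)\ge\kappa^2/4$. Moreover, $G(a)\le G(b)$ at every point $a\in(0,U_N)$ where $G$ is finite.
\end{lemma}

\begin{proof}
By \eqref{count}, $\mathcal J(b)\ge0$. As $\mathcal J$ is an irreducible tridiagonal matrix, this gives $\mathcal C(b)>0$ and $\mathcal S(b)\ge0$. Put $\eta_b=\eta(b)\ge0$. The diagonal of $\mathcal S(b)$ gives
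\begin{equation}\label{diag}
|\beta_b|+b\eta_b\le G(b)/b,
\end{equation}
and then \eqref{det} gives $G(b)\ge\kappa^2/4$.

Suppose that $G(a)>G(b)$ for some $a\in(0,U_N)$. By continuity we may assume that \eqref{count} holds at $a$. Let $l$ be the number of indices with $|\zeta_i|<a$. We show that $n_-(\mathcal S(a))\le l$. Then \eqref{count} and \eqref{nC} give $N\le k+(N-k-1)$, a contradiction. Only $l=0$ and $l=1$ need proof.

\emph{Case $l=0$.} Put $\eta_a=-\eta(a)\ge0$ and
\[c_i=\frac{\nu_i}{\zeta_i^2-a^2}+\frac{\nu_i}{b^2-\zeta_i^2}>0 .\]
Then
\[\sum c_i=\eta_a+\eta_b,\qquad \sum c_i\zeta_i=\beta_b-\beta_a,\qquad \sum c_i\zeta_i^2=a^2\eta_a+b^2\eta_b .\]
Using $|\zeta_i|<b$, the Cauchy-Schwarz inequality and \eqref{diag}, we find
\begin{align*}
\beta_a^2-\beta_b^2&\le2|\beta_b|\,b(\eta_a+\eta_b)+(\eta_a+\eta_b)(a^2\eta_a+b^2\eta_b)\\
&\le(\eta_a+\eta_b)\big(2G(b)+a^2\eta_a-b^2\eta_b\big).
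\end{align*}
Substitution in \eqref{det} gives
\[\tfrac14\big(\det\mathcal S(a)-\det\mathcal S(b)\big)\ge\big(G(a)-G(b)\big)(1+2\eta_a)+(b^2-a^2)\eta_a\eta_b>0 .\]
Also $\tr\mathcal S(a)=4(d(a)+a\eta_a)>0$. Hence $\mathcal S(a)>0$.

\emph{Case $l=1$.} Exchanging $h$ and $\tilde h$ if necessary, we may assume that the pole in $(-a,a)$ is nonnegative. Every pole $\zeta$ then satisfies
\[\frac{2a}{a+\zeta}\le\frac{b+a}{b+\zeta}+\frac{b-a}{b-\zeta}=\frac{2(b^2-a\zeta)}{b^2-\zeta^2}.\]
Indeed, for $\zeta\ge0$ this reduces to $\zeta(b^2-a^2)\ge0$, and for $\zeta<-a$ the left side is negative. We multiply by $\nu_i$, sum, and add $-2a\beta$ to both sides. This gives
\[2a\tilde h(a)\le(b+a)\tilde h(b)+(b-a)h(b)\le2G(b)<2a\,d(a).\]
So $\mathcal S(a)$ has a positive diagonal entry, and $n_-(\mathcal S(a))\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s34}
It remains to eliminate $\rho$. The amplitude corresponding to $z$ is $2z^2/(1-z^2)=2(\rho^2-1)\cos^2\psi$. Differentiating this relation and $z=\kappa\cos\theta$ at fixed $z$, we get
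\begin{equation}\label{drho}
\rho(\rho^2-1)\,(\theta_\rho,\psi_\rho,\Theta_\rho)=(1,\rho,n)\cot\theta,\qquad n=4\rho+2k-1 .
\end{equation}
So $\theta$ and $\psi$ increase with $\rho$ and decrease with $z$. Both quantities in \eqref{gamma} therefore increase with $\rho$. The first covers $(0,\infty)$, since $\psi_-<\pi/8$.

As $\rho\to1$ we have $\Theta\to(2k+3)\psi$. As $\rho\to\infty$, we have $\psi_-\to\pi/8$, and $\psi_+\to3\pi/8$ if $k=1$. If $k\ge2$, then $\psi_+\to\pi/2$, and the corresponding $\theta$ tends to $\pi/2-\pi/(2k-1)$. This proves \eqref{limits}.

\emph{Sharpness.} For the soliton of Lemma \ref{L1}(ii) we have $h=\kappa/2$, so $\det\mathcal S=4G-2\kappa^2=4FG$. This changes sign at the $k+1$ points where $\Theta=(j-\frac12)\pi$, $1\le j\le k+1$, and $\mathcal C$ is invertible there. By \eqref{count} these points are the $U_j$. Hence $A_{k+1}=\gamma_k(A_1)$, and $A_1$ takes every positive value.

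\emph{Necessity.} Let $b=U_1$, and let $\hat\rho$ be the value of $\rho$ at the critical point. We now regard $\rho$ as a variable. Define $\rho_*$ and $a_*$ by
\[\Theta(b;\rho_*)=\pi/2,\qquad \Theta(a_*;\rho_*)=(k+\tfrac12)\pi .\]
We must show that $U_N\le a_*$. Let $\rho_1<\rho_*$ be the value at which $(\Theta-\theta)(a_*;\rho)=k\pi$.

Suppose that $\hat\rho\le\rho_1$. The function $\Theta-\theta$ decreases from $(k+1)\pi$ to $0$ on $(0,\kappa)$, so it equals $k\pi$ at some $z_0\le a_*$. Then $G\to+\infty$ as $z\uparrow z_0$, and Lemma \ref{L2} gives $U_N<z_0\le a_*$.

Suppose that $\hat\rho=\rho_*$. Then $G(z)>\kappa^2/2=G(b)$ just to the right of $a_*$, so $U_N\le a_*$.

In the remaining case, let $\rho$ range over the interval between $\rho_*$ and $\hat\rho$, and write $F_b=F(b;\rho)$ and $F_a=F(a_*;\rho)$. At $\hat\rho$, Lemma \ref{L2} and \eqref{GF} show that either $b\ge\kappa$, or $\Theta+\theta\le\pi$ at $z=b$. The latter also holds at $\rho_*$. By monotonicity, one of the two holds on the whole interval. We claim that on this interval
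\begin{equation}\label{signs}
-1\le F_b<1,\qquad \operatorname{sgn}F_b=\operatorname{sgn}(\rho_*-\rho),\qquad
\operatorname{sgn}(1-nF_b)=\operatorname{sgn}(\kappa-b).
\end{equation}
For $b<\kappa$ the first two statements follow from \eqref{GF}. The third is clear if $\Theta\ge\pi/2$, and otherwise $\tan\Theta>4\tan\psi+(2k-1)\tan\theta=n\tan\theta$. For $b>\kappa$ the angles are imaginary and $F_b=\tanh|\theta|/\tanh|\Theta|$. This lies in $(1/n,1)$ by the subadditivity of $\tanh$. At $b=\kappa$ we have $F_b=1/n$.

From \eqref{GF} and \eqref{drho} we obtain the identity of rational functions
\[\rho(\rho^2-1)F_\rho=F(1-nF)\frac{\kappa^2}{\kappa^2-z^2}-n(1-F^2).\]
On our interval $a_*<\kappa$, and $G(a_*)$ is finite because $k\pi<\Theta-\theta<(k+1)\pi$ at $a_*$. As long as $G(a_*)>0$, the difference $\Delta=F_b-F_a$ satisfies
\[\rho(\rho^2-1)\Delta'=c(\rho)\Delta+QF_b,\qquad
Q=\frac{\kappa^2(b^2-a_*^2)}{\kappa^2-a_*^2}\cdot\frac{1-nF_b}{\kappa^2-b^2},\]
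with $c$ and $Q$ continuous. By \eqref{signs}, $Q>0$ for $\kappa\ne b$, and $F_b$ has the sign of $\rho_*-\rho$. Since $\Delta(\rho_*)=0$, an integrating factor shows that $\Delta<0$ on either side of $\rho_*$.

Thus $F_a>F_b\ge-1$, which means $G(a_*)>G(b)\ge\kappa^2/4$. In particular the condition $G(a_*)>0$ persists up to $\hat\rho$. There Lemma \ref{L2} gives $U_N<a_*$. \qed

\section{The Number of Crests}
\subsection{Separated solitons}
By \eqref{T} and \eqref{trace}, $\xi_j^2\ge U_N^2-2|v|^2$ and $2|v|^2\le\sum\sigma_j\le(u-1)/2$. Hence
\begin{equation}\label{convex}
u_{xx}=\sum_j\frac{2\sigma_j\xi_j^2}{1-\xi_j^2}-\Big(\sum_j\sigma_j\Big)^2
\ge(u-1)\Big(U_N^2-\frac34(u-1)\Big).
\end{equation}
So the profile is strictly convex wherever $u-1$ is small. In particular its critical points stay in a compact set, locally uniformly in the phases. Near a profile without degenerate points, the number of crests is therefore constant.

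\begin{lemma}\label{L3}
Take a profile without degenerate points, and add a soliton with a new amplitude and a sufficiently large negative phase. The new profile has no degenerate points and has exactly one more crest.
\end{lemma}

\begin{proof}
The coefficients in \eqref{tau} are positive at $z=\pm1$. Hence $u$ and its $y$-derivatives extend continuously to $(E_1,\dots,E_N)\in[0,\infty]^N$. On a face $E_j=0$ or $E_j=\infty$ they reduce to those of the remaining solitons, with shifted phases in the second case. As the new phase tends to $-\infty$, the function $u-1$ thus approaches, uniformly in $C^2$, the sum of the old elevation and a distant single soliton. Where $u-1$ is not small, the nondegenerate critical points persist and no others appear. Where it is small, \eqref{convex} allows only nondegenerate troughs.
\end{proof}

\subsection{The two-soliton solution}
We prove Theorem \ref{T2}. By Lemma \ref{L3} there are two crests for large $|t|$. Together with Theorem \ref{T1} for $k=1$, this proves (a).

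Put $V=-\xi_1\xi_2$ and $B=\xi_1+\xi_2$. At a critical point, \eqref{trace} gives $\xi_1>0>\xi_2$ and
\begin{equation}\label{pi}
\frac{\sigma_1}{1-\xi_1^2}=\frac{-\Pi\xi_2}{\xi_1-\xi_2},\qquad
\frac{\sigma_2}{1-\xi_2^2}=\frac{\Pi\xi_1}{\xi_1-\xi_2},\qquad \Pi=\frac{u-1}2 .
\end{equation}
It follows that $\rho-1=\Pi(1-V)$ and $V_y=w_1\xi_2+w_2\xi_1=(\rho-1)(1+V)B/(2\rho)$. Hence
\begin{equation}\label{uxx}
u_{xx}=(\rho-1)\Big(\frac{1+V}{1-V}-\rho\Big),\qquad
VB-V_y=\frac{(1-V)B}{2\rho(\rho-1)}\,u_{xx}.
\end{equation}

\emph{At most two crests.} Fix $t$. The function $B=\tr T$ decreases strictly in $y$ and changes sign once. Let $\tau=e^{(U_1+U_2)y/2}\det(I+K)$. Then $B=-2\tau_y/\tau$, so $(V\tau^2)_y=\tau^2(V_y-VB)$. Also $V=-U_1U_2\det(I-K)/\det(I+K)$. With $L_\pm=U_1\pm U_2$ this gives
\[V\tau^2=C\Big(\cosh L_-(y-y')-\frac{L_-^2}{L_+^2}\cosh L_+(y-y'')\Big)+C',\]
where $C>0$, $C'$, $y'$ and $y''$ do not depend on $y$. Thus $VB-V_y$ has the sign of
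\[\arsinh\Big(\frac{L_-}{L_+}\sinh L_+(y-y'')\Big)-L_-(y-y'),\]
which increases strictly from $-\infty$ to $\infty$.

By \eqref{uxx}, a critical point strictly between the zero of $B$ and the zero of $VB-V_y$ is a trough. One outside the closed interval between these zeros is a crest. Two troughs would enclose a crest lying strictly inside the interval. So there is at most one trough, and there are at most two crests. Moreover, a degenerate point must lie at the zero of $VB-V_y$, so there is at most one at each time.

\emph{The degenerate points.} By \eqref{uxx}, these are the critical points with $V=(\rho-1)/(\rho+1)$. Taking the determinant and the trace of $s$, with the help of \eqref{s}, we find that there
\begin{equation}\label{g}
B^2=\frac4{(\rho+1)^2}-\frac{4\rho}{s_1s_2},\qquad
s_1+s_2=g(\rho):=\rho^2+1+\frac{2s_1s_2}{(\rho+1)^2}.
\end{equation}
Conversely, a real solution $(\rho,B)$ of \eqref{g} with $\rho>1$ determines $\xi_j\in(-1,1)$, and then $\sigma_j$ by \eqref{pi}. The map $(y,t)\mapsto(E_1,E_2)$ is a bijection onto the positive quadrant. So, by Proposition \ref{P2}, each such solution gives exactly one degenerate point of the given two-soliton.

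The equations $u_x=u_{xx}=0$ define a smooth surface in the space of all $(\xi_j,\sigma_j)$. Indeed, $u_x$ is linear in $\sigma$, and on this set a rescaling of $\sigma$ changes $u_{xx}$ at the rate $-(\rho-1)^2$. The surface has coordinates $(\rho,B)$. If $B\ne0$ and $g'(\rho)\ne0$, then the map $(\rho,B)\mapsto(s_1+s_2,s_1s_2)$ is nonsingular, so the surface is transversal to the $(y,t)$-plane. The Jacobian of $(u_x,u_{xx})$ with respect to $(y,t)$, which is $-u_{xt}u_{xxx}/\rho$, is then nonzero. At such a point exactly one crest appears or disappears.

\emph{Counting the solutions.} The function $g$ is strictly convex, and $g(1)>s_1+s_2$. Its minimum is at the point $\rho_m$ where $\rho_m(\rho_m+1)^3=2s_1s_2$. We have $B^2>0$ exactly when $\rho<\rho_f$, where $\rho_f(\rho_f+1)^2=s_1s_2$, and $1<\rho_m<\rho_f$. With $r=(\rho+1)^2/2$,
\begin{equation}\label{mono}
r\big(s_1+s_2-g(\rho)\big)=(s_1-r)(r-s_2)-\tfrac14(\rho^2-1)^2 .
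\end{equation}
When $A_2=\gamma_1(A_1)$, Theorem \ref{T1} provides a $\rho>1$ at which \eqref{mono} vanishes, and lowering $s_2$ makes it positive. So if $A_2<\gamma_1(A_1)$, the equation $g=s_1+s_2$ has two simple roots $1<\rho_-<\rho_m<\rho_+$.

The root $\rho_-$ always gives two degenerate points, one for each sign of $B$. The root $\rho_+$ gives two more if $s_1+s_2<g(\rho_f)$, and none if $s_1+s_2>g(\rho_f)$. The pair $\big(\rho_f(\rho_f+1),\rho_f+1\big)$ has product $s_1s_2$ and sum $g(\rho_f)$. Hence $s_1+s_2>g(\rho_f)$ is equivalent to $s_1>s_2(s_2-1)$, that is, to $A_1>A_2(A_2+3)$.

The number of crests is $1$ or $2$, equals $2$ for large $|t|$, and changes at each of these degenerate times. There are four such times in case (b) and two in case (c). \qed

\medskip
The argument also shows that $s_1+s_2=g(\rho_m)$ on the curve $A_2=\gamma_1(A_1)$. That curve therefore has the algebraic parametrization
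\[A_{1,2}=\tfrac12(\rho-1)\Big(2\rho+3\pm\sqrt{2\rho^2+2\rho+1}\Big),\qquad \rho>1 .\]

\subsection{The $N$-soliton solution}
We prove Theorem \ref{T3}. If $A_N>\gamma_1(A_1)$, then by Theorem \ref{T1} no profile has a degenerate point. The number of crests is thus locally constant on the connected space of phases. Repeated use of Lemma \ref{L3} shows that it equals $N$.

If $A_N<\gamma_1(A_1)$, consider the two-soliton with amplitudes $A_1$ and $A_N$. The root $\rho_-$ found above produces a change in its number of crests. So it has a profile with one crest and no degenerate point. Adding the other $N-2$ solitons by Lemma \ref{L3} gives a profile with $N-1$ crests. \qed

\section{Discussion}
The zeros of the dressing factor encode the local shape of a multi-soliton. A critical point of multiplicity $2k$ prescribes the first $k+1$ steps of a continued fraction, and Lemma \ref{L2} shows that the remaining steps cannot improve on the best $(k+1)$-soliton. This is why the thresholds do not depend on $N$.

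Two questions are not settled here. Theorem \ref{T1} restricts points of odd multiplicity $2k+1$, but we have not found the sharp threshold for them when $N$ is arbitrary. We also expect that an $N$-soliton never has more than $N$ crests. We have proved this only for $N=2$, and for all $N$ when $A_N>\gamma_1(A_1)$.

\end{document}
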